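\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\N{{\mathbb N}}
\def\1{{\mathbf 1}}
\def\dd{\mathrm{d}}
\def\ee{\mathrm{e}}
\def\TV{\mathrm{TV}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[defn]{Remark}

\title{A necessary and sufficient condition for the conditional coalescent with recombination in an arbitrary pedigree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the genealogy of linked neutral loci within an arbitrary deterministic diploid pedigree, with no model of reproduction. We prove that its limits are inhomogeneous ancestral recombination graphs, made of pair mergers, recombinations and bursts of coalescence at fixed times, if and only if mean inbreeding and mean kinship agree on average over time. In particular, Hudson's ancestral recombination graph is the limit exactly when this Hardy--Weinberg condition holds and the coalescence time of one pair has a continuous limit law. Without any condition, we show that Kingman's coalescent is the only $\Xi$-coalescent that can arise within fixed pedigrees.

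For diploid Cannings models the criterion recovers the conditional coalescent of Alberti, Birkner, Fan and Wakeley and proves their conjectured extension to linked loci. It also applies to randomly mating populations in which fitness is inherited in an arbitrary way. If relative fitness is bounded by $W<2$, then Hudson's model holds on a neutral chromosome, on an explicit clock with effective population size of order $N$. This fails for every $W>2$.
\end{abstract}

{\small {\bf Keywords:} coalescent theory; population pedigree; ancestral recombination graph; kinship; multiple mergers; selection}

\section{Introduction}

Kingman's coalescent \cite{Kingman} and its extension to linked loci, Hudson's ancestral recombination graph (ARG) \cite{Hudson,GM}, are the reference models for interpreting genome sequences. Both are derived by averaging over a random mechanism of reproduction. Yet the genomes in a sample were all transmitted through one population pedigree, and only the outcome of meiosis varies along them \cite{Ball,Wakeley}. The relevant object is therefore the law of the genealogy conditional on the pedigree.

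This law is known for several families of random pedigrees. Tyukin \cite{Tyukin} obtained Kingman's coalescent for exchangeable models with small families. Diamantidis et al.\ \cite{DFBW} found that large families cause bursts of pairwise coalescence at times fixed by the pedigree. Alberti, Birkner, Fan and Wakeley \cite{ABFW}, whose paper is our starting point, treated all sample sizes in the diploid Cannings model of \cite{BLS}. They identified an inhomogeneous coalescent as the limit and conjectured a corresponding ARG. Predominant selfing and overlapping generations are studied in \cite{NWF,FNW}, and finitely many demes in \cite{Newman}.

In all of these theorems, generations are independent, individuals are exchangeable within demes, and loci are unlinked. Real pedigrees are not generated in this way, if only because fitness runs in families. This leaves the question behind the simulations of \cite{Ball,Wakeley}: which property of the pedigree itself makes the coalescent valid?

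Here we answer this question for linked loci. The property compares two classical numbers: the probability that the two genes of one ancestor are identical by descent, and the same probability for genes of two independently chosen ancestors. Theorem~\ref{thm:main} shows that their agreement, on average over time, is necessary and sufficient for all limits of the conditional genealogy to be inhomogeneous ARGs. A condition on pairs thus governs all sample sizes and any number of loci. No separate condition on triples, such as M\"ohle's for averaged models \cite{Mohle}, is needed. The reason is Theorem~\ref{thm:mergers}: in every pedigree, multiple mergers are controlled by pair mergers.

We give two applications. The first is the conjecture of \cite{ABFW}. The second concerns heritable fitness, which in asexual populations can lead to the Bolthausen--Sznitman coalescent \cite{BDMM}. Kingman limits for non-neutral haploid models are known when fitness is quickly randomized by mutation \cite{KJJS}. We allow fitness to depend on the entire past and show that random mating alone preserves the standard model, up to a sharp threshold. The clock is given by the formula that Wray and Thompson \cite{WT} found for the rate of inbreeding; see also \cite{Robertson,WB,BE}.

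The proofs in \cite{DFBW,ABFW,Newman} average several copies of the process over the pedigree, which is not possible here. Mean field theorems for coalescing walks \cite{Cox,Oliveira} rely on time homogeneity and fast mixing, which we do not assume. We instead use the kinship matrix as an inner product. The resulting squared distance is a pedigree form of the $f_2$ statistic \cite{Patterson12}, and we show that it controls the genealogy of any number of lineages. In this geometry the expected ancestry of a lineage is a martingale. Its variance is bounded by the excess of inbreeding over kinship, which is a form of the Wahlund effect \cite{Wahlund}. Stopping two such martingales when their lineages meet gives the converse.

\section{Model and main results}

\subsection{Linked loci in an arbitrary pedigree}

Generations $g\in\N_0$ are counted backward in time. Generation $g$ has $N_g<\infty$ individuals, and $G_g=\{0,1\}\times[N_g]$ is its set of chromosomes, where $[k]=\{1,\dots,k\}$. A \emph{pedigree} assigns to each $x\in G_g$ a parent in $[N_{g+1}]$. The assignment is unrestricted; in particular, selfing is allowed. Until Section~\ref{sec:examples} the pedigree is deterministic.

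Each chromosome carries $\ell$ loci in linear order. Fix a time scale $L$ and a rate $\rho>0$. Independently for every $x$, a fair Mendelian coin selects one of the two chromosomes of the parent of $x$. With probability $1-\rho/L$, all loci of $x$ are copied from it. Otherwise a crossover occurs in a uniformly chosen one of the $\ell-1$ gaps, and the loci to its right are copied from the other chromosome. For $\ell=1$ there are no crossovers.

We sample $n$ chromosomes independently from an arbitrary law $\mu_0$ on $G_0$.

\begin{defn}
The \emph{ancestral process} $\Gamma_g$ is the partition of $[n]\times[\ell]$ in which $(i,a)\sim(j,b)$ if locus $a$ of sample $i$ and locus $b$ of sample $j$ descend from the same chromosome in generation $g$. For $\ell=1$ we write $\Pi_g$ and view it as a partition of $[n]$.
\end{defn}

\subsection{Kinship, inbreeding and the convergence assumption}

Consider one locus. For $g\leq h$, let $\Phi_{g,h}:G_g\to G_h$ send a gene to its ancestor, and put
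\[
P_{g,h}(x,z)=\P\big(\Phi_{g,h}(x)=z\big),\qquad K_{g,h}(x,y)=\P\big(\Phi_{g,h}(x)=\Phi_{g,h}(y)\big).
\]
The ancestor of a sampled gene has law $\mu_g=\mu_0P_{0,g}$. Individual $i$ of generation $g$ has \emph{genetic contribution} $r_{g,i}=\mu_g(0,i)+\mu_g(1,i)$ and \emph{inbreeding coefficient} $\varphi_{g,h}(i)=K_{g,h}((0,i),(1,i))$. We also write $\varphi_{g,h}(x)$ for this number if $i$ carries $x$. The \emph{mean kinship}, the \emph{mean inbreeding} and their difference are
\[
f_{g,h}=\sum_{x,y}\mu_g(x)\mu_g(y)K_{g,h}(x,y),\qquad \bar\varphi_{g,h}=\sum_i r_{g,i}\varphi_{g,h}(i),\qquad d_{g,h}=\bar\varphi_{g,h}-f_{g,h}.
\]
Thus $d_{g,h}$ is the expected deficit of heterozygotes relative to Hardy--Weinberg proportions when all genes of generation $h$ are distinct alleles.

For a signed measure $m$ on $G_g$, let
\begin{equation}\label{eq:norm}
\|m\|_{g,h}^2=\sum_{x,y}m(x)m(y)K_{g,h}(x,y)=\E\sum_{z\in G_h}m\big(\Phi_{g,h}^{-1}(z)\big)^2.
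\end{equation}
This is a Hilbert seminorm, and probability measures have seminorm at most one. We write $|\cdot|$ for the Euclidean norm. The top eigenvalue of the centered kinship matrix, familiar from principal component analysis \cite{Patterson06}, is
\[
\lambda_{g,h}=\sup\big\{\|\psi\mu_g\|_{g,h}^2:\ \psi:G_g\to\mathbb R,\ \mu_g(\psi)=0,\ \mu_g(\psi^2)\leq1\big\}.
\]

Now take a sequence of pedigrees and sampling laws indexed by $N$, with time scales $L=L_N\to\infty$. We suppress the index and write $\tilde t=\lfloor tL\rfloor$. We assume that, for some nondecreasing right-continuous $F:[0,\infty)\to[0,1)$,
\begin{equation}\label{eq:F}
f_{0,\tilde t}\longrightarrow F(t)\quad\text{at every continuity point $t>0$ of $F$.}
\end{equation}
Such times $t$ are called \emph{regular}. By Helly's theorem a limit always exists along a subsequence. The only real requirement is $F<1$, which excludes time scales on which a pair has surely coalesced.

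\begin{defn}
The pedigrees satisfy the \emph{Hardy--Weinberg condition} if
\begin{equation}\label{eq:HW}
H_N(T):=\frac1{L^2}\sum_{1\leq g\leq h\leq TL}d_{g,h}\longrightarrow0\qquad\text{for every }T>0.
\end{equation}
\end{defn}

\subsection{Inhomogeneous ancestral recombination graphs and the main results}

Let $c:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing with $c(0)=0$. Let $J\subset[0,\infty)$ be countable. For $t\in J$, let $\nu_t$ be the law of an exchangeable random partition of $\N$. Assume that the numbers $q_t=\nu_t(1\sim2)$ lie in $(0,1)$ and are summable over bounded sets.

\begin{defn}
The \emph{$(c,\nu)$-ARG} is the Markov process on partitions of $[n]\times[\ell]$ that starts at time $0-$ from the blocks $\{i\}\times[\ell]$ and evolves as follows.
\begin{enumerate}
\item Each pair of blocks merges at rate $\dd c(t)$.
\item At each $t\in J$ there is a \emph{burst}: the $k$ current blocks merge according to an independent sample from $\nu_t$, restricted to $[k]$.
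\item At rate $\rho$, each block is cut at a uniformly chosen gap into its loci to the left and to the right. Empty parts are discarded.
\end{enumerate}
For $\ell=1$ we call it the \emph{$(c,\nu)$-coalescent}. For $J=\emptyset$ it is \emph{Hudson's ARG with clock $c$}.
\end{defn}

By the Borel--Cantelli lemma, only finitely many bursts in a bounded interval have any effect, so the process is well defined. Let $\Delta$ be the set of nonincreasing nonnegative sequences $x$ with $\sum x_i\leq1$. In the \emph{$x$-paintbox}, each block independently enters box $i$ with probability $x_i$, or no box, and blocks in the same box merge. When $c$ is linear and each $\nu_t$ is a paintbox, the $(c,\nu)$-coalescent is the inhomogeneous coalescent of \cite{ABFW}.

We say that $\Gamma$ or $\Pi$ \emph{converges} if the finite-dimensional distributions of $(\Gamma_{\tilde t})$ or $(\Pi_{\tilde t})$ converge at regular times. If the limit has parameters $(c,\nu)$, then the case of one pair gives
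\begin{equation}\label{eq:Fc}
1-F(t)=\ee^{-c(t)}\prod_{s\in J,\,s\leq t}(1-q_s).
\end{equation}
So $F$ determines the clock, the burst times and the numbers $q_s$.

\begin{thm}\label{thm:main}
For any sequence of pedigrees satisfying \eqref{eq:F}, the following are equivalent.
\begin{enumerate}
\item[(a)] The Hardy--Weinberg condition \eqref{eq:HW} holds.
\item[(b)] Every subsequence has a further subsequence and a pair $(c,\nu)$ such that, for all $n$, $\ell$ and $\rho$, the process $\Gamma$ converges along it to the $(c,\nu)$-ARG.
\item[(c)] The same holds for $n=\ell=2$ and all $\rho$.
\end{enumerate}
In particular, $\Gamma$ converges to Hudson's ARG with clock $c$ for all $n,\ell,\rho$ if and only if \eqref{eq:HW} holds and $F=1-\ee^{-c}$.
\end{thm}

At a single locus, local inbreeding may merely change the clock, and a weaker hypothesis suffices. There is also a bound for one finite pedigree.

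\begin{thm}\label{thm:single}
\textup{(i)} In any pedigree, let $0=g_0<\dots<g_m$, and write $f_j=f_{g_{j-1},g_j}$ and $\lambda_j=\lambda_{g_{j-1},g_j}$. The total variation distance between $(\Pi_{g_j})_{1\leq j\leq m}$ and Kingman's $n$-coalescent at the times $-\sum_{i\leq j}\log(1-f_i)$ is at most
\[
C_n\sum_{j=1}^m\big(\lambda_j^{1/2}+f_j^{3/2}\big),
\]
where $C_n$ depends only on $n$.

\textup{(ii)} Assume \eqref{eq:F}, and that $\lambda_{\tilde s,\tilde t}\to0$ for almost every pair $0<s<t$. Then there is a subsequence along which $\Pi$ converges, for all $n$, to a $(c,\nu)$-coalescent.
\end{thm}

\begin{prop}\label{prop:add}
The limits constructed in the proofs of these theorems have the following properties.
\begin{enumerate}
\item[(i)] Let $t\in J\setminus\{0\}$ and $g_N/L\to t$. If the ranked entries of $\mu_{g_N}$ converge coordinatewise to $x\in\Delta$ with $|x|^2=q_t$, then $\nu_t$ is the $x$-paintbox.
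\item[(ii)] If $\lambda_{0,\tilde t}\to0$ for a dense set of regular $t$, then the convergence in Theorem~\ref{thm:main}(b) also holds, in probability, conditional on the sampled chromosomes.
\end{enumerate}
\end{prop}

The last general result has no hypothesis. We let $\Pi_{-1}$ be the partition into singletons.

\begin{thm}\label{thm:mergers}
In any pedigree, let $q$ be the probability that two sampled genes coalesce in one of the generations $a,\dots,b$. Then
\[
\P\big(\#\Pi_{a-1}-\#\Pi_b\geq2\big)\leq n^3q^{3/2}.
\]
Consequently, if for $n=3$ the rescaled genealogies in a sequence of pedigrees converge in finite-dimensional distributions to a $\Xi$-coalescent \textup{\cite{Schweinsberg}}, then $\Xi(\Delta\setminus\{\mathbf0\})=0$.
\end{thm}

\begin{remark}
Theorem~\ref{thm:mergers} shows that the difference between averaged and conditional limits found in \cite{DFBW,ABFW} is universal. In no random pedigree model can the conditional law concentrate on a Beta-coalescent, the Bolthausen--Sznitman coalescent, or any other $\Xi$-coalescent with multiple mergers. The proofs of Theorems~\ref{thm:single} and~\ref{thm:mergers} use only that different genes choose their ancestors independently, so they also cover overlapping generations and sex-linked loci. \hfill$\Diamond$
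\end{remark}

Section~\ref{sec:proof} proves these results. Section~\ref{sec:examples} applies them to Cannings models and to heritable fitness, and Section~\ref{sec:remarks} lists what remains open. Appendix~\ref{app} contains the estimates needed for heritable fitness.

\section{Proof of the main results}\label{sec:proof}

We first bound multiple mergers (Section~\ref{ss:mergers}) and show that kinship controls larger samples (Section~\ref{ss:pairs}). Together these give the single-locus limit (Section~\ref{ss:single}). Section~\ref{ss:mart} introduces the martingale that links inbreeding to kinship. It yields sufficiency in Section~\ref{ss:suff} and necessity in Section~\ref{ss:nec}.

\subsection{Independent lines and multiple mergers}\label{ss:mergers}

Let $Y_1,Y_2,\dots$ be independent Markov chains with initial law $\mu_0$ and transitions $P_{g,g+1}$, which we call \emph{independent lines}. Let $T_{ij}$ be the first generation in which $Y_i$ and $Y_j$ meet. Ancestral lines are independent until they meet. Hence $\Pi$ can be constructed from the $Y_i$ by letting lines that meet continue along one of them, by default the one with the smallest label.

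In particular, $f_{g,h}$ is the probability that $Y_1$ and $Y_2$ meet during $[g,h]$. It is increasing and subadditive in the interval, and
\begin{equation}\label{eq:union}
f_{g,h}\leq\sum_{v=g}^h|\mu_v|^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mergers}]
Let $I=[a,b]$, so that $q=\P(T_{12}\in I)$. If two blocks are lost during $I$, then either four samples that are separate at $a-1$ form two distinct pairs at $b$, or three that are separate at $a-1$ form one block at $b$. For two specified pairs, the first event has probability at most $\P(T_{12}\in I,\,T_{34}\in I)=q^2$.

For three specified samples, the second event has probability at most $3\P(E_1)$. Here $E_1$ is the event that $T_{12}\in I$, that $Y_3$ meets neither $Y_1$ nor $Y_2$ before $T_{12}$, and that $Y_3$ meets $Y_1$ during $[T_{12},b]$. Define $E_2$ by replacing $Y_3$ with $Y_4$ and interchanging $Y_1$ and $Y_2$.

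Condition on $Y_1$ and $Y_2$ up to time $T_{12}$. They then continue independently from the same gene. So $E_1$ and $E_2$ are conditionally independent and have the same conditional probability $X$, which vanishes unless $T_{12}\in I$. Therefore
\[
\E X^2=\P(E_1\cap E_2)\leq\P(T_{13}\in I,\,T_{24}\in I)=q^2,
\]
and the Cauchy--Schwarz inequality gives $\P(E_1)=\E X\leq q^{3/2}$. A union bound yields $3\binom n3q^{3/2}+3\binom n4q^2$. This is at most $n^3q^{3/2}$ if $n^2q\leq1$, and otherwise there is nothing to prove.

In the limit, three genes thus have a common ancestor by time $t$ with probability $O(t^{3/2})$ as $t\downarrow0$. Hence the rate of triple mergers, $\int_{\Delta\setminus\{\mathbf0\}}|x|^{-2}\sum_ix_i^3\,\Xi(\dd x)$, is zero.
\end{proof}

\subsection{From pairs to larger samples}\label{ss:pairs}

For $x\in G_g^k$, let $Q_{g,h}(x,\cdot)$ be the law of the partition of $[k]$ induced by $\Phi_{g,h}(x_1),\dots,\Phi_{g,h}(x_k)$. Put $\bar Q_{g,h}=\mu_g^{\otimes k}Q_{g,h}$. These laws are exchangeable and consistent in $k$, and $\bar Q_{g,h}(1\sim2)=f_{g,h}$. For $[g',h']\subset[g,h]$,
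\begin{equation}\label{eq:trim}
\|\bar Q_{g,h}-\bar Q_{g',h'}\|_\TV\leq k^2\big(f_{g,g'}\1_{g<g'}+f_{h',h}\big).
\end{equation}
Indeed, when built from the same independent lines, the two partitions agree unless two lines meet during $[g,g')$ or $(h',h]$.

\begin{lemma}\label{lem:key}
For probability measures $\eta_1,\dots,\eta_k$ on $G_g$,
\begin{align}
\big\|(\eta_1\otimes\dots\otimes\eta_k)Q_{g,h}-\bar Q_{g,h}\big\|_\TV&\leq\sqrt k\,\sum_i\|\eta_i-\mu_g\|_{g,h},\label{eq:key1}\\
\sum_x\mu_g^{\otimes k}(x)\,\big\|Q_{g,h}(x,\cdot)-\bar Q_{g,h}\big\|_\TV&\leq C_k\lambda_{g,h}^{1/2}.\label{eq:key2}
\end{align}
\end{lemma}

\begin{proof}
Fix a set $\mathcal A$ of partitions, an index $i$, the genes $x_j$ for $j\neq i$, and a signed measure $m$ of total mass zero. Given $\Phi=\Phi_{g,h}$, the indicator of $\mathcal A$ is a function of $\Phi(x_i)$. It is constant outside the set $\{\Phi(x_j):j\neq i\}$, which has fewer than $k$ points. Subtracting this constant and using \eqref{eq:norm}, we get
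\[
\Big|\sum_{x_i}m(x_i)Q_{g,h}(x,\mathcal A)\Big|\leq\E\sum_{z\in\{\Phi(x_j):j\neq i\}}\big|m(\Phi^{-1}(z))\big|\leq\sqrt k\,\|m\|_{g,h}.
\]
Replacing the $\eta_i$ by $\mu_g$ one at a time gives \eqref{eq:key1}. Taking $m=\psi\mu_g$ shows that the variance of $Q_{g,h}(x,\mathcal A)$ in the coordinate $x_i$ is at most $k\lambda_{g,h}$. By the Efron--Stein inequality, its variance under $\mu_g^{\otimes k}$ is at most $k^2\lambda_{g,h}$. Summing over single partitions gives \eqref{eq:key2}.
\end{proof}

\begin{lemma}\label{lem:markov}
Let $0=g_0<\dots<g_m$. Consider the chain that starts from singletons and, in step $j$, merges its blocks according to an independent sample from $\bar Q_{g_{j-1},g_j}$. Its total variation distance from $(\Pi_{g_j})_{1\leq j\leq m}$ is at most $C_n\sum_{j=2}^m\lambda_{g_{j-1},g_j}^{1/2}$.
\end{lemma}

\begin{proof}
The first steps have the same law. Let $g=g_{j-1}$ with $j\geq2$, and let $\pi$ have $k$ blocks. On $\{\Pi_g=\pi\}$, each block is located where the independent line of its smallest label is. Hence
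\[
\P(\Pi_g=\pi\text{ and its blocks are located at }x)\leq\mu_g^{\otimes k}(x).
\]
Given this event and the past, the blocks merge according to $Q_{g,g_j}(x,\cdot)$. By \eqref{eq:key2}, summed over $\pi$, the expected distance of this law from $\bar Q_{g,g_j}$ is at most $C_n\lambda_{g,g_j}^{1/2}$. Now couple the two processes step by step.
\end{proof}

For an exchangeable law $Q$ on partitions of $[k]$, let $b(Q)$ be the probability of at most $k-2$ blocks. Each partition with $k-1$ blocks has mass between $Q(1\sim2)-b(Q)$ and $Q(1\sim2)$. Therefore
\begin{equation}\label{eq:compare}
Q(1\sim2)=Q'(1\sim2)\quad\Longrightarrow\quad\|Q-Q'\|_\TV\leq k^2\big(b(Q)+b(Q')\big).
\end{equation}
Theorem~\ref{thm:mergers}, applied to a sample from $\mu_g$, gives $b(\bar Q_{g,h})\leq k^3f_{g,h}^{3/2}$.

\subsection{The single-locus limit, proof of Theorem~\ref{thm:single}}\label{ss:single}

Kingman's coalescent at time $-\log(1-f)$ has pair probability $f$ and $b\leq C_kf^2$. Part (i) thus follows from Lemma~\ref{lem:markov} and \eqref{eq:compare}.

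For part (ii), let $A$ be the measure on $[0,\infty)$ with $A[0,t]=-\log(1-F(t))$. Let $J$ be its set of atoms, and put
\[
c(t)=A\big([0,t]\setminus J\big),\qquad\kappa(s,t)=1-\ee^{-A[s,t]}.
\]
Let $D$ consist of $0$ and a countable dense set of regular times such that $\lambda_{\tilde s,\tilde t}\to0$ for all $0<s<t$ in $D$. An i.i.d.\ sequence of exponential variables almost surely provides such a set. Pass to a subsequence along which $\bar Q_{\tilde s,\tilde t}$ has a limit $Q_{s,t}$ for all $k$ and all $s<t$ in $D$.

Let $s=t_0<\dots<t_m=t$ lie in $D$. By Lemma~\ref{lem:markov}, applied from generation $\tilde s$, the law $Q_{s,t}$ results from applying $Q_{t_0,t_1},\dots,Q_{t_{m-1},t_m}$ in succession. For $k=2$ this says that $Q_{s,t}(1\not\sim2)$ is multiplicative. With \eqref{eq:F} it gives $Q_{s,t}(1\sim2)=\kappa(s,t)$.

Fix $t\in J$, and let $t'\uparrow t$ and $t''\downarrow t$ in $D$, with $t'=0$ if $t=0$. By \eqref{eq:trim}, the laws $Q_{t',t''}$ are Cauchy for each $k$. Their limits define an exchangeable law $\nu_t$ with $q_t=1-\ee^{-A\{t\}}$ and $b(\nu_t)\leq k^3q_t^{3/2}$.

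Let $R_{s,t}$ be the law of the partition that the $(c,\nu)$-coalescent forms from $k$ blocks during $[s,t]$. Its pair probability is $\kappa(s,t)$. Losing two blocks requires two effective events or one burst that loses two blocks. So $b(R_{s,t})\leq C_kA[s,t]^{3/2}$.

We claim that $Q_{s,t}=R_{s,t}$. Both arise by composition along any grid in $D$. Their distance is therefore at most the sum of the distances on the grid intervals, each maximized over at most $k$ blocks. Fix $\varepsilon>0$ and let the mesh tend to zero. On each of the finitely many intervals containing an atom of $A$ larger than $\varepsilon$, both laws tend to the same burst law. Every other interval $I$ eventually has $A(I)\leq2\varepsilon$, and by \eqref{eq:compare} it contributes at most $C_kA(I)^{3/2}$. The total is at most $C_k\varepsilon^{1/2}A[s,t]$, which proves the claim.

Approximating from $D$ and using \eqref{eq:trim}, we obtain
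\begin{equation}\label{eq:QR}
\bar Q_{g_N,h_N}\longrightarrow R_{s,t}\quad\text{if }g_N/L\to s,\ h_N/L\to t,
\end{equation}
whenever $s<t$ are regular, and also when $g_N=s=0$ and $t$ is regular.

Lemma~\ref{lem:markov} now gives the convergence of $\Pi$ at positive times in $D$. For $0<t'<t''$ in $D$, the probability that $\Pi_{\tilde t'}\neq\Pi_{\tilde t''}$ is at most $n^2(F(t'')-F(t'))+o(1)$. This extends the convergence to all regular times. \qed

\begin{proof}[Proof of Proposition~\ref{prop:add}(i)]
The function $|x|^2$ is continuous on $\Delta$, since $x_i\leq1/i$. Take $t'<t<t''$ in $D$. Two independent lines meet during $[\tilde t',\tilde t'']$ without being together at $g_N$ with probability $f_{\tilde t',\tilde t''}-|\mu_{g_N}|^2$, which tends to $\kappa(t',t'')-q_t$. If this happens to no pair, the partition formed during the interval is the one induced by the independent genes $Y_i(g_N)$. The law of that partition tends to the $x$-paintbox. Now let $t'\uparrow t$ and $t''\downarrow t$.
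\end{proof}

\subsection{Inbreeding and loss of memory}\label{ss:mart}

Fix $u\leq h$, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $K_{u,h}$. The conditional laws
\[
Z_v=P_{v,u}(Y_1(v),\cdot),\qquad0\leq v\leq u,
\]
form a martingale with mean $\mu_u$. Its variance,
\[
\tau_{g,u,h}=\E\|Z_g-\mu_u\|^2=\E\|Z_g\|^2-f_{u,h},
\]
measures how much the position of a line at $g$ matters for coalescence during $[u,h]$. Note that $\langle P_{g,u}(x,\cdot),P_{g,u}(y,\cdot)\rangle$ is the probability that independent lines from $x$ and $y$ meet during $[u,h]$.

\begin{lemma}\label{lem:wahlund}
Let $g<u\leq h$, and let $S$ be an event determined by $Y_1$ and $Y_2$ up to generation $g$. Then
\begin{align}
\E\big[\1_S\|Z_g\|^2\big]&\leq\frac1{u-g}\Big(1+\sum_{v=g+1}^u\E\big[\1_S\,\varphi_{v,h}(Y_1(v))\big]\Big),\label{eq:W0}\\
\tau_{g,u,h}&\leq\frac1{u-g}\Big(1+\sum_{v=g+1}^u(\bar\varphi_{v,h}-f_{u,h})\Big),\label{eq:W1}\\
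\lambda_{g,h}&\leq\tau_{g,u,h}+(f_{g,h}-f_{u,h})^{1/2},\label{eq:W2}\\
d_{g,h}&\leq\tau_{g,u,h}+\bar\varphi_{g,u}\qquad(g\geq1).\label{eq:W3}
\end{align}
\end{lemma}

\begin{proof}
Given $Y_1(v-1)$, the measure $Z_v$ takes two equally likely values $z_0,z_1$, one for each gene of the parent. Hence
\[
\|Z_{v-1}\|^2=\langle z_0,z_1\rangle+\tfrac14\|z_0-z_1\|^2\leq\varphi_{v,h}(Y_1(v))+\|Z_v-Z_{v-1}\|^2.
\]
Since $\|Z_v\|^2$ is a submartingale, $\E[\1_S\|Z_g\|^2]\leq\E[\1_S\|Z_{v-1}\|^2]$ for $v>g$. Also $\sum_v\E\|Z_v-Z_{v-1}\|^2\leq1$. Averaging over $v$ gives \eqref{eq:W0}, and \eqref{eq:W1} is the case of the sure event.

Write $K_{g,h}(x,y)=\langle P_{g,u}(x,\cdot),P_{g,u}(y,\cdot)\rangle+e(x,y)$. The kernel $e$ takes values in $[0,1]$ and has mean $f_{g,h}-f_{u,h}$ under $\mu_g^{\otimes2}$. Let $\psi$ be as in the definition of $\lambda_{g,h}$. By Cauchy--Schwarz, the first kernel contributes $\|\E[\psi(Y_1(g))(Z_g-\mu_u)]\|^2\leq\tau_{g,u,h}$, and $e$ contributes at most its $L^2$ norm. This proves \eqref{eq:W2}.

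Finally, if $z_0,z_1$ correspond to the genes of individual $i$ in generation $g$, then
\[
\varphi_{g,h}(i)\leq\varphi_{g,u}(i)+\langle z_0,z_1\rangle\leq\varphi_{g,u}(i)+\tfrac12\big(\|z_0\|^2+\|z_1\|^2\big).
\]
For $g\geq1$ the two genes have equal mass under $\mu_g$. Averaging over $i$ and using $f_{u,h}\leq f_{g,h}$ gives \eqref{eq:W3}.
\end{proof}

Put $B=\lfloor\sqrt L\rfloor$ and sum \eqref{eq:W1} over $g$ with $u=g+B$. Each $\bar\varphi_{v,h}$ gets total weight at most one, and fewer than $B$ of the terms $f_{v,h}$ are missing. Hence, for $0\leq a\leq b\leq h\leq TL$,
\begin{equation}\label{eq:sum}
0\leq\sum_{g=a}^{b-B}\tau_{g,g+B,h}\leq\sum_{v=a+1}^bd_{v,h}+C_T\sqrt L.
\end{equation}
In particular, every pedigree satisfies
\begin{equation}\label{eq:lower}
H_N(T)\geq-C_TL^{-1/2}.
\end{equation}

\subsection{Sufficiency of the Hardy--Weinberg condition}\label{ss:suff}

We prove (a)$\Rightarrow$(b), starting from an arbitrary subsequence.

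\medskip\noindent\emph{Step 1: one locus.}
Sum \eqref{eq:sum} over $h$, with $a=0$ and $b=h$. By \eqref{eq:HW}, the average of $\tau_{g,g+B,h}$ over $g+B\leq h\leq TL$ tends to zero. Moreover $\sum_g(f_{g,h}-f_{g+B,h})\leq B$ by telescoping. So \eqref{eq:W2} shows that the average of $\lambda_{g,h}$ also tends to zero. Along a further subsequence,
\begin{equation}\label{eq:good1}
\lambda_{\tilde s,\tilde t}\to0\quad\text{and}\quad\tau_{\tilde s+1,\tilde s+1+B,\tilde t}\to0
\end{equation}
for almost every $0<s<t$. Section~\ref{ss:single} then provides a further subsequence and a pair $(c,\nu)$ for which \eqref{eq:QR} holds.

\medskip\noindent\emph{Step 2: recent inbreeding is negligible.}
Fix $\delta>0$. By \eqref{eq:sum}, the terms with $g\leq h-\delta L$ contribute at least $-o(1)$ to $H_N(T)$. The other terms therefore contribute at most $o(1)$. By \eqref{eq:QR},
\[
\limsup_N\frac1{L^2}\sum_{\substack{1\leq g\leq h\leq TL\\h-g<\delta L}}\bar\varphi_{g,h}\leq\delta\int_0^T\kappa(s,s+\delta)\,\dd s.
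\]
Since $\bar\varphi_{g,h}$ increases in $h$, the normalized sum is at least $(\delta-o(1))L^{-1}\sum_{1\leq g\leq(T-\delta)L}\bar\varphi_{g,g+B}$. Divide by $\delta$ and let $\delta\to0$. Along one more subsequence we get, for almost every $s$,
\begin{equation}\label{eq:good2}
\bar\varphi_{\tilde s+1,\tilde s+1+B}\to0.
\end{equation}
Call $s$ \emph{good} if it is regular, satisfies \eqref{eq:good2}, and satisfies \eqref{eq:good1} for almost every $t>s$. Almost every $s$ is good. Nothing so far depends on $n$, $\ell$ or $\rho$.

\medskip\noindent\emph{Step 3: fixing the crossovers.}
There are at most $M=n\ell$ blocks, which we number by their least elements. Take $M$ independent Poisson processes of rate $\rho$, marked by uniform gaps. Let block number $j$ of $\Gamma_g$ undergo a crossover if process $j$ has a point in $[g/L,(g+1)/L)$. On bounded time intervals this changes the law of $\Gamma$ by $O(1/L)$. The same processes generate the cuts of the $(c,\nu)$-ARG.

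It suffices to prove convergence conditional on the Poisson points, which are almost surely good. Form a finite grid from $0$, the points in a bounded interval, and any further good times. At a grid point $s>0$, put $g=\tilde s$, and let $\Gamma_g^+$ be $\Gamma_g$ after the cut prescribed at $s$, if there is one. At $s=0$, let $\Gamma_0^+$ have the blocks $\{i\}\times[\ell]$. Suppress all crossovers after $s$, and let the partition $\alpha_t$ record which blocks of $\Gamma_g^+$ have merged by generation $\tilde t$.

\medskip\noindent\emph{Claim.} For each regular $t>s$, the expected total variation distance between $R_{s,t}$ and the conditional law of $\alpha_t$, given the lines up to generation $g$, tends to zero. For $s=0$ no conditioning is meant.

\medskip
Applied between successive grid points, the Claim gives joint convergence at the grid times. It also bounds the probability of a merger between $s$ and $t$ by $M^2\kappa(s,t)+o(1)$. Placing good grid points just before any given regular times therefore proves (b).

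\medskip\noindent\emph{Step 4: proof of the Claim.}
Since $\alpha_t$ only coarsens, $\P(\alpha_{t'}\neq\alpha_{t''})\leq\E[\#\alpha_{t'}-\#\alpha_{t''}]$ for $t'<t''$. It is thus enough to treat a dense set of regular $t$. For $s=0$ the Claim is \eqref{eq:QR}. Under the hypothesis of Proposition~\ref{prop:add}(ii), it also holds given the sample, by \eqref{eq:key2}. Together with what follows, this proves that proposition.

Let $s>0$, assume the Claim at the preceding grid point, and put $u=g+1+B$. Apply the induction hypothesis at the times $s$ and $s+\delta$. It shows that, without the crossover at $s$, the expected number of blocks lost between these times is at most $M^2\kappa(s,s+\delta)+o(1)$. As $\delta$ is arbitrary, the lines present in generation $g$ would meet by generation $u$ with probability $o(1)$.

Let $y_1,\dots,y_k$ be the positions in generation $g+1$ of the blocks of $\Gamma_g^+$. Each $y_i$ carries an element of $[n]\times[\ell]$. Because the Mendelian coins are fair, the position of each fixed element has law $\mu_{g+1}$, even given the Poisson points. Hence, for every $\psi\geq0$,
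\begin{equation}\label{eq:dom}
\E\sum_i\psi(y_i)\leq M\mu_{g+1}(\psi).
\end{equation}
Each part of a cut block, taken alone, moves as the uncut block would. The two parts occupy the two chromosomes of one individual, so by \eqref{eq:dom} they meet by generation $u$ with probability at most $M\bar\varphi_{g+1,u}=o(1)$. Altogether,
\[
\E\sum_{i<j}K_{g+1,u}(y_i,y_j)\longrightarrow0.
\]
Up to an error $o(1)$, we may therefore let the $k$ lines move independently until generation $u$ and coalesce only from then on. Given $y_1,\dots,y_k$ and the past, $\alpha_t$ then has law $(\eta_1\otimes\dots\otimes\eta_k)Q_{u,\tilde t}$ with $\eta_i=P_{g+1,u}(y_i,\cdot)$. By \eqref{eq:key1} and \eqref{eq:dom}, the expected distance of this law from $\bar Q_{u,\tilde t}$ is at most $M^{3/2}\tau_{g+1,u,\tilde t}^{1/2}$. This tends to zero for almost every $t$, and $\bar Q_{u,\tilde t}\to R_{s,t}$ by \eqref{eq:QR}. \qed

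\subsection{Necessity of the Hardy--Weinberg condition}\label{ss:nec}

The implication (b)$\Rightarrow$(c) is trivial. For (c)$\Rightarrow$(a), by \eqref{eq:lower} it suffices to show that $\limsup H_N(T)\leq0$ along any subsequence on which the convergence in (c) holds. Fix regular times $s<u<t$, and put $g=\tilde s$ and $S=\{T_{12}>g\}$.

\medskip\noindent\emph{Step 1: recombination reveals inbreeding.}
Let $E$ be the event that the two loci of sample $1$ are on the same chromosome in generation $\tilde s$, and on different chromosomes in generations $\tilde u$ and $\tilde t$. The lines of locus $1$ do not depend on the crossovers. Two or more crossovers occur along the line of $(1,1)$ by generation $\tilde t$ with probability at most $\rho^2t^2$.

If there is exactly one, between generations $v-1$ and $v$, it puts the two loci on the two chromosomes of one individual in generation $v$. Then $E$ holds if and only if $\tilde s<v\leq\tilde u$ and these two lines do not meet by $\tilde t$. Thus, uniformly in $N$,
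\[
\P(E)=\frac\rho L\sum_{v=\tilde s+1}^{\tilde u}(1-\bar\varphi_{v,\tilde t})+O(\rho^2).
\]
By \eqref{eq:Fc}, the same event has probability $\rho\int_s^u(1-\kappa(z,t))\,\dd z+O(\rho^2)$ in the $(c,\nu)$-ARG. We may also require that the two samples have not coalesced at locus $1$ by time $s$. This inserts the indicator $\1_S$ in the first expansion and the factor $1-F(s)$ in the second. Letting $N\to\infty$ and then $\rho\to0$, we obtain
\begin{align}
\frac1L\sum_{v=\tilde s+1}^{\tilde u}\bar\varphi_{v,\tilde t}&\longrightarrow\int_s^u\kappa(z,t)\,\dd z,\label{eq:n1}\\
\frac1L\sum_{v=\tilde s+1}^{\tilde u}\E\big[\1_S\,\varphi_{v,\tilde t}(Y_1(v))\big]&\longrightarrow(1-F(s))\int_s^u\kappa(z,t)\,\dd z\leq(u-s)\big(F(t)-F(s)\big).\label{eq:n2}
\end{align}

\medskip\noindent\emph{Step 2: a lower bound for kinship.}
The mean kinship $f_{\tilde u,\tilde t}$ cannot be read off from the genealogy, because it also counts pairs of lines that have met before. Use the inner product of $K_{\tilde u,\tilde t}$, and let $Z$ and $Z'$ be the martingales of $Y_1$ and $Y_2$. Both have mean $\mu=\mu_{\tilde u}$. By \eqref{eq:W0} and \eqref{eq:n2},
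\[
\E\big[\1_S\|Z_g\|^2\big]\leq F(t)-F(s)+o(1).
\]
On the other hand,
\begin{equation}\label{eq:n3}
\E\big[\1_S\langle Z_g,Z'_g\rangle\big]\geq\P(\tilde u<T_{12}\leq\tilde t)=F(t)-F(u)+o(1).
\end{equation}
By independence, $\langle Z_v-\mu,Z'_v-\mu\rangle$ is a martingale with mean zero. Stop it at $\sigma=T_{12}\wedge g$. We have $Z_\sigma=Z'_\sigma$ outside $S$ and $\sigma=g$ on $S$. By symmetry,
\[
\E\|Z_\sigma-\mu\|^2=\tfrac12\E\|Z_\sigma-Z'_\sigma\|^2=\E\big[\1_S\big(\|Z_g\|^2-\langle Z_g,Z'_g\rangle\big)\big]\leq F(u)-F(s)+o(1).
\]
Now insert $\langle Z_g,Z'_g\rangle\leq f_{\tilde u,\tilde t}+\|Z_g-\mu\|+\|Z'_g-\mu\|$ into \eqref{eq:n3}. This gives
\[
F(t)-F(u)\leq(1-F(s))\liminf_Nf_{\tilde u,\tilde t}+2\big(F(u)-F(s)\big)^{1/2}.
\]
Letting $s\uparrow u$ yields $\liminf_Nf_{\tilde u,\tilde t}\geq\kappa(u,t)$ for all regular $u<t$.

\medskip\noindent\emph{Step 3: conclusion.}
By \eqref{eq:n1} and bounded convergence, $L^{-2}\sum_{1\leq g\leq h\leq TL}\bar\varphi_{g,h}$ tends to the integral of $\kappa$ over $\{0<u<t<T\}$. By Step~2 and Fatou's lemma, the lower limit of the corresponding sum of $f_{g,h}$ is at least this integral. Hence $\limsup H_N(T)\leq0$.

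The last assertion of Theorem~\ref{thm:main} follows from the equivalence and \eqref{eq:Fc}. Indeed, $F=1-\ee^{-c}$ forces every subsequential limit to have clock $c$ and no bursts. \qed

\section{Examples}\label{sec:examples}

In this section the pedigree is random, every generation has $N$ individuals, and $\mu_0$ is uniform. Expectations now include the pedigree.

\subsection{Diploid Cannings models with recombination}

In the model of \cite{BLS}, the parent assignments of different generations are i.i.d. Their law is invariant under separate relabelings of children and parents, and there is no selfing. Let $c_N$ be the averaged probability that two genes in distinct individuals coalesce in one generation. Let $\widetilde V^{(g)}\in\Delta$ be the ranked entries of $\mu_0P_{g-1,g}$, where we identify all the sets $G_g$. As in \cite{BLS,ABFW}, assume that for a probability measure $\Xi$ on $\Delta$,
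\begin{equation}\label{eq:cann}
c_N\to0,\qquad c_N^{-1}\,\P(\widetilde V^{(1)}\in\dd x)\to|x|^{-2}\,\Xi(\dd x)\quad\text{vaguely on }\Delta\setminus\{\mathbf0\}.
\end{equation}
Take $L=1/c_N$. We use \cite[Theorem 1.1]{BLS}: averaged over the pedigree, the genealogy of genes from distinct individuals converges in finite-dimensional distributions to the $\Xi$-coalescent. Let $\Psi$ be a Poisson point process with intensity $\dd t\,|x|^{-2}\Xi(\dd x)$ on $[0,\infty)\times(\Delta\setminus\{\mathbf0\})$.

\begin{thm}\label{thm:cann}
Assume \eqref{eq:cann}. For all $n,\ell,\rho$ and $t_1,\dots,t_m>0$, the law of $(\Gamma_{\tilde t_1},\dots,\Gamma_{\tilde t_m})$ given the pedigree and the sample converges in distribution. The limit is the corresponding law, given $\Psi$, for the ARG with clock $c(t)=\Xi(\{\mathbf0\})\,t$ and an $x$-paintbox burst at time $t$ for each atom $(t,x)$ of $\Psi$.
\end{thm}

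For $\ell=1$ this is the limit theorem of \cite{ABFW}. The extension to linked loci is conjectured in \cite[Section 6.2]{ABFW}, where a treatment is announced as work in preparation. An averaged ARG for a model with large families was obtained in \cite{BBE}.

\begin{proof}
\emph{Step 1: the Hardy--Weinberg condition.}
Let $s_g=\E\sum_ir_{g,i}^2$ be the probability that two independent lines are in the same individual. Two lines in one individual have the same parent only if they are on the same chromosome. Lines in distinct individuals have the same parent with probability $2c_N$. Thus $s_{g+1}=s_g/2+2c_N(1-s_g)$, and $s_g\leq\varepsilon_N:=1/N+4c_N$.

Let $p_j$ be the averaged probability that genes in distinct individuals coalesce within $j$ generations, with $p_{-1}=0$. Since $\mu_g$ is independent of the older part of the pedigree,
\[
\E\bar\varphi_{g,h}=p_{h-g-1},\qquad\E f_{g,h}\geq(1-\varepsilon_N)p_{h-g}.
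\]
Hence $\E d_{g,h}\leq\varepsilon_N$, and \eqref{eq:lower} gives $H_N(T)\to0$ in $L^1$. Also $\E f_{g,u}\leq(u-g+1)\varepsilon_N$ by \eqref{eq:union}. Using \eqref{eq:W1} and \eqref{eq:W2} with $u-g$ fixed and then large, we get $\E\lambda_{\tilde s,\tilde t}\to0$ for all $0\leq s<t$.

\medskip\noindent\emph{Step 2: replacing $\mu_g$ by the uniform law.}
The measure $\mu_g-\mu_0$ gives individual $i$ the weight $a_i=r_{g,i}-1/N$, and $\sum_ia_i=0$. Consider a random matrix indexed by individuals, with entries in $[0,1]$, that is exchangeable and independent of $a$. Its mean is constant on and off the diagonal. So its quadratic form at $a$ has mean at most $\E|a|^2\leq\varepsilon_N$. In particular,
\begin{equation}\label{eq:unif}
\E\|\mu_g-\mu_0\|_{g,h}^2\leq\varepsilon_N,\qquad\E\big[\,|\mu_{g+1}-\mu_0P_{g,g+1}|^2\,\big|\,\widetilde V^{(g+1)}\big]\leq\varepsilon_N.
\end{equation}
By \eqref{eq:cann}, the point process $\sum_g\delta_{(gc_N,\widetilde V^{(g)})}$ converges in distribution to $\Psi$. For each $\varepsilon>0$, the expected number of $g\leq TL$ with $|\widetilde V^{(g)}|\geq\varepsilon$ is bounded. So, by \eqref{eq:unif}, the largest distance between $\widetilde V^{(g)}$ and the ranked $\mu_g$ over these $g$ tends to zero in probability.

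By tightness and Skorokhod's representation theorem, we may pass from any subsequence to a further one on which all these convergences hold almost surely. We may also arrange that $f_{\tilde s,\tilde t}\to f(s,t)$ for all rational $0\leq s<t$. Lemma~\ref{lem:markov} shows that $1-f(s,t)$ is multiplicative. By \eqref{eq:unif}, we may replace $f_{g,h}$ by $\|\mu_0\|_{g,h}^2$, which depends only on the pedigree between $g$ and $h$. Hence the $f(s,t)$ are stationary, and independent over non-overlapping intervals. By \cite{BLS}, $\E f(s,t)=1-\ee^{-(t-s)}$.

\medskip\noindent\emph{Step 3: the bursts and the clock.}
For $t>0$, let $q_t=\inf_{t'<t<t''}f(t',t'')$. It vanishes almost surely at rational $t$. For each atom $(t,x)$ of $\Psi$, there are $g_N$ with $g_N/L\to t$ for which the ranked $\mu_{g_N}$ tends to $x$. Hence $q_t\geq|x|^2$.

Given $\Phi_{g,h}$, the events $\{1\sim2\}$ and $\{3\sim4\}$ are independent. Jensen's inequality gives $f_{g,h}^2\leq\bar Q_{g,h}(1\sim2,\,3\sim4)$. So, by \cite{BLS},
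\[
\E f(t,t+\delta)^2\leq\delta\int|x|^2\,\Xi(\dd x)+o(\delta).
\]
Summing over fine grids and using Fatou's lemma,
\[
\E\sum_{0<t\leq T}q_t^2\leq T\int|x|^2\,\Xi(\dd x)=\E\sum_{(t,x)\in\Psi,\ t\leq T}|x|^4.
\]
Therefore $q_t=|x|^2$ at the atoms of $\Psi$, and $q_t=0$ elsewhere.

Since $|x|^2\leq1/2$ and $f(0,0+)=0$, compactness and multiplicativity give $f(0,t)<1$ for all $t$. So \eqref{eq:F} holds. The process $-\log(1-F)$ is a subordinator with jumps $-\log(1-|x|^2)$ at the atoms of $\Psi$. Its Laplace exponent at $1$ equals $1$, so its drift is $1-\Xi(\Delta\setminus\{\mathbf0\})$. Fixed times are almost surely regular. Theorem~\ref{thm:main}, \eqref{eq:Fc} and Proposition~\ref{prop:add} now identify every subsequential limit.
\end{proof}

\subsection{Random mating with arbitrary heritable fitness}\label{ss:sel}

Let $\cF_0\supset\cF_1\supset\cdots$ be $\sigma$-algebras, where $\cF_g$ describes the population when generation $g$ is about to reproduce. It determines the parents of all generations $g'\geq g$, and a probability vector $w_g$ on $[N]$. Given $\cF_{g+1}$, the $2N$ parents of generation $g$ are drawn independently from $w_{g+1}$. We take $w_0$ uniform and $L=N$. Meioses on the chromosome under study are independent of $\cF_0$; that is, it is neutral and unlinked to whatever determines fitness. Our only assumption on selection is that relative fitness is bounded:
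\begin{equation}\label{eq:W}
Nw_{g,i}\leq W\qquad\text{for all }g\text{ and }i.
\end{equation}
Fitness may depend on any number of loci on other chromosomes, on culture, on the environment, or on the whole past pedigree. For example, a breeder may discard a fraction $1-1/W$ of each generation by any rule.

\begin{thm}\label{thm:sel}
\textup{(i)} Assume \eqref{eq:W} with a fixed $W<2$, and let
\[
\theta_N(t)=\frac14\int_0^{Nt}\sum_{i=1}^Nr_{\lfloor z\rfloor,i}^2\,\dd z.
\]
Then $\theta_N(t)\geq t/4$ and $\E\theta_N(t)\leq C_Wt$. For all $n,\ell,\rho$ and $t_1,\dots,t_m>0$, consider the law of $(\Gamma_{\tilde t_1},\dots,\Gamma_{\tilde t_m})$ given the pedigree and the sample. Its total variation distance from the corresponding law for Hudson's ARG with clock $\theta_N$ tends to zero in probability.

\textup{(ii)} For every $W>2$ there is a selection rule satisfying \eqref{eq:W} for which this convergence fails, already for $n=3$ and $\ell=1$, whatever pedigree-dependent clock is used.
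\end{thm}

Random mating halves the variance of ancestry among individuals, and selection multiplies it by at most $W$. This explains the threshold. The difficulty is that the weights may favor particular ancestors in view of the whole past. The next lemma, proved in Appendix~\ref{app}, bounds this effect.

For $a\leq g$, let $r^a_{g,i}$ be the probability that a line started from a uniform gene of an individual drawn from $w_a$ passes through individual $i$ in generation $g$. Thus $r^0_{g,i}=r_{g,i}$.

\begin{lemma}\label{lem:sel}
Let $W<2$. There are $p\in(1,2)$, $\gamma>0$ and $C$, depending only on $W$, with the following properties. For every $\cF_g$-measurable set $\cB\subset[N]$ and every $a\leq g$,
\begin{equation}\label{eq:contrib}
\Big\|N\sum_{i\in\cB}(r^a_{g,i})^2\Big\|_{L^p}\leq C\big(\E\#\cB/N\big)^\gamma+o(1),
\end{equation}
uniformly in $a$, $g$ and $\cB$. Moreover, $\E\tau_{g,u,h}\leq CN^2(W/2)^{u-g}$ for $g+2\leq u\leq h$.
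\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sel}]
(i) The lower bound on $\theta_N$ is the Cauchy--Schwarz inequality. By \eqref{eq:contrib} with $\cB=[N]$, the derivative $\theta_N'(t)$ is bounded in $L^p$. This gives the upper bound and, by H\"older's inequality, tightness of $\theta_N$ for locally uniform convergence.

Given $\cF_{g+1}$, the mean of $\varphi_{g,h}(i)$ is the probability that two independent lines started from $w_{g+1}$ meet by generation $h$. By \eqref{eq:union} and \eqref{eq:contrib},
\begin{equation}\label{eq:selphi}
\E f_{g,h}+\E\varphi_{g,h}(i)\leq C(h-g+1)/N.
\end{equation}
Cauchy--Schwarz then gives $\E\bar\varphi_{g,h}\leq C((h-g+1)/N)^{1/2}$. Take $u=g+\lceil\log^2N\rceil$, so that $\E\tau_{g,u,h}\to0$. From \eqref{eq:W3} and \eqref{eq:lower} we get $H_N(T)\to0$ in $L^1$. From \eqref{eq:W2} we get $\E\lambda_{\tilde s,\tilde t}\to0$ for all $0\leq s<t$.

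It remains to identify the clock. Decomposing according to the last meeting of two independent lines gives the following form of the expansion used in \cite{WT}:
\[
f_{g,h}=|\mu_h|^2+\frac12\sum_{v=g}^{h-1}\sum_{x\in G_v}\mu_v(x)^2\big(1-\varphi_{v+1,h}(\text{parent of }x)\big).
\]
Here $\frac12\sum_x\mu_v(x)^2=\frac14\sum_ir_{v,i}^2$. Suppose $h-g\leq\delta N+1$. Let $\cB_v$ be the set of individuals in generation $v$ that have a parent with $\varphi_{v+1,h}>\delta^{1/2}$. It is $\cF_v$-measurable, and \eqref{eq:W} and \eqref{eq:selphi} give $\E\#\cB_v\leq C\delta^{1/2}N$.

Divide $[0,t]$ into intervals of length $\delta$. Let $f_j$ be the mean kinship and $a_j$ the increment of $\theta_N$ over the $j$th interval. Applying \eqref{eq:contrib} to $\cB_v$ and to $[N]$ gives
\[
\E|f_j-a_j|\leq C\delta\big(\delta^{1/2}+\delta^{\gamma/2}\big)+o(1),\qquad\E a_j^p\leq C\delta^p.
\]
By Lemma~\ref{lem:markov} with $n=2$, and since $|1-a-\ee^{-a}|\leq a^p$ for $a\geq0$,
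\[
\E\big|1-f_{0,\tilde t}-\ee^{-\theta_N(t)}\big|\leq\sum_j\E\big[|f_j-a_j|+a_j^p\big]+o(1).
\]
Letting $N\to\infty$ and then $\delta\to0$ shows that the left side tends to zero.

From any subsequence we may pass to a further one, and a coupling, for which these convergences hold almost surely at rational times and $\theta_N\to c$ locally uniformly. Then $F=1-\ee^{-c}$. Theorem~\ref{thm:main} and Proposition~\ref{prop:add}(ii) give convergence to Hudson's ARG with clock $c$. Its finite-dimensional laws are continuous in the clock, as one sees by conditioning on the cuts. This proves (i).

\medskip
(ii) Use uniform weights before generation $N^2$. Color half of that generation red and the rest blue. From then on, a child is red or blue if both parents have that color, and is uncolored otherwise. Let $w_g$ give mass $1/2$ to each color, uniformly within it, provided both colors have at least $N/(2W)$ members. Otherwise let $w_g$ be uniform. Then \eqref{eq:W} holds. Each color has a $\mathrm{Bin}(N,1/4)$ number of members in the next generation, and $1/(2W)<1/4$. So with probability $1-o(1)$ the proviso always holds.

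On this event, lines in different colors cannot meet by generation $5N$. Given the pedigree, two sampled lines therefore remain separate with probability at least $1/2-o(1)$, in probability. Under Kingman's coalescent at any time, three lines remain separate with the cube of the pair probability. That would be at least $1/8-o(1)$.

However, two of any three lines have the same color in generation $1$. Given all colors, the parents of red individuals are independent and uniform among the red individuals, and likewise for blue. Averaged over the pedigree, those two lines thus coalesce with probability at least $1/(2N)$ in each generation. The mean probability that three lines remain separate for $5N$ generations is at most $\ee^{-5/2}+o(1)$, and $\ee^{-5/2}<1/8$.
\end{proof}

\section{Further remarks and possible extensions}\label{sec:remarks}

\subsection{When the Hardy--Weinberg condition fails}
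Theorem~\ref{thm:main} refers to the true recombination rate. Under partial selfing, for example, the averaged genealogy is an ARG with a reduced rate \cite{Nordborg}, and \eqref{eq:HW} fails. It also fails for persistent subdivision as in \cite{Newman}. We have not classified the limits in these cases, although Theorem~\ref{thm:mergers} applies to all of them. That linked loci can distinguish structure from changes in population size was shown for a particular model in \cite{CSD}, and Section~\ref{ss:nec} is a general statement in the same direction. We do not know whether a Kingman limit at one locus, for present-day samples of every size, forces $\lambda_{\tilde s,\tilde t}\to0$.

\subsection{Burst laws and the critical strength of selection}
Subsequences are needed in Theorem~\ref{thm:main}(b) because $F$ determines $q_t$ but not $\nu_t$. Proposition~\ref{prop:add}(i) identifies the bursts carried by one generation. A bottleneck lasting many generations can produce a mixture of paintboxes. Such a mixture must satisfy $b(\nu_t)\leq k^3q_t^{3/2}$, but we have not determined which mixtures occur. The case $W=2$ of Theorem~\ref{thm:sel} also remains open.

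\appendix
\section{Proof of Lemma~\ref{lem:sel}}\label{app}

We need a bound for empirical moments that does not depend on the dimension. Its proof uses the Gaussian smoothing method of Catoni and Giulini \cite{CG}.

\begin{lemma}\label{lem:emp}
Let $p\in(1,2)$ and $\varepsilon>0$. There are $C$ and $\gamma_0\in(0,1/2]$ such that the following holds. If $y,y_1,\dots,y_N$ are i.i.d.\ in a Euclidean space, with $|y|\leq\sqrt2$ and $V=\E|y|^2$, then
\[
\sup_{|v|\leq1}\frac1N\sum_j|v\cdot y_j|^p\leq(1+\varepsilon)\sup_{|v|\leq1}\E|v\cdot y|^p+\mathcal R,\qquad\|\mathcal R\|_{L^2}\leq C\big(V^{\gamma_0}N^{-p/2}+N^{-1}\big).
\]
\end{lemma}

\begin{proof}
We may assume $V>0$. Choose $\delta\in(0,1/2)$ with $\ee^\delta(1-2\delta)^{-p}\leq1+\varepsilon$, and an integer $m$ with $2m/(m+1)>p$. For $a>0$, put
\[
D(a)=\sup_{|v|\leq1}\Big[\frac1N\sum_j\1_{|v\cdot y_j|>a}-\ee^\delta\,\P\big(|v\cdot y|>(1-2\delta)a\big)\Big]\in[0,1].
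\]
The asserted inequality holds with $\mathcal R=\int_0^{\sqrt2}pa^{p-1}D(a)\,\dd a$.

Let $\zeta$ be a centered Gaussian vector with covariance $\beta^{-1}I$, and write $\E_\zeta$ for expectation over $\zeta$ alone. Put $\chi(z,y)=\1_{|z\cdot y|>(1-\delta)a}$ and $e(y)=\E_\zeta\1_{|\zeta\cdot y|>\delta a}$. Markov's inequality gives $e(y)\leq C|y|(\beta a^2)^{-m}$, and
\[
\1_{|v\cdot y|>a}-e(y)\leq\E_\zeta\chi(v+\zeta,y)\leq\1_{|v\cdot y|>(1-2\delta)a}+e(y).
\]
Let $G(z)=\delta\sum_j\chi(z,y_j)-N(\ee^\delta-1)\E\chi(z,y)$, so that $\E\ee^{G(z)}\leq1$. Then $X=\E_\zeta\ee^{G(\zeta)}$ has mean at most one, and hence $\|\log^+X\|_{L^2}\leq\sqrt2$.

The law of $v+\zeta$ has relative entropy $\beta|v|^2/2$ with respect to that of $\zeta$. The entropy inequality gives $\E_\zeta G(v+\zeta)\leq\beta/2+\log X$ simultaneously for all $|v|\leq1$. Dividing by $\delta N$ and using $\ee^\delta-1\leq\delta\ee^\delta$, we get
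\[
D(a)\leq\frac1N\sum_je(y_j)+\ee^\delta\,\E e(y)+\frac{\beta/2+\log^+X}{\delta N}.
\]
Thus $\|D(a)\|_{L^2}\leq C(V^{1/2}(\beta a^2)^{-m}+\beta/N+1/N)$. Choose $\beta a^2=(V^{1/2}a^2N)^{1/(m+1)}$ and put $a_0^2=V^{1/(2m)}/N$. Then
\[
\|D(a)\|_{L^2}\leq C\min\big\{1,(a_0/a)^{2m/(m+1)}\big\}+C/N.
\]
Integrating gives $\|\mathcal R\|_{L^2}\leq C(a_0^p+1/N)$. This is the claim, with $\gamma_0=p/(4m)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sel}]
We follow ancestry forward in time from generation $g$. Let $x_{0,j}\in\mathbb R^N$ be the $j$th basis vector if $j\in\cB$, and zero otherwise. For an individual $j$ of generation $g-t$, let $x_{t,j}$ be the average of the vectors of its two parents. Put $\eta=\E\#\cB/N$ and
\[
m_t=\sum_jw_{g-t,j}\,x_{t,j},\qquad V_t=\sum_jw_{g-t,j}\,|x_{t,j}-m_t|^2.
\]
Then $\sum_{i\in\cB}(r^a_{g,i})^2=|m_{g-a}|^2$.

\medskip\noindent\emph{Step 1: the variance.}
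Given $\cF_{g-t}$, the vectors $y_j=x_{t+1,j}-m_t$ are i.i.d.\ and centered, with $|y_j|\leq\sqrt2$ and second moment $V_t/2$. By \eqref{eq:W},
\[
V_{t+1}+|m_{t+1}-m_t|^2=\sum_jw_{g-t-1,j}|y_j|^2\leq\frac WN\sum_j|y_j|^2.
\]
Since $\E V_0\leq\E w_g(\cB)\leq W\eta$, it follows that
\begin{equation}\label{eq:V}
\E V_t\leq W\eta\,(W/2)^t,\qquad\E|m_{t+1}-m_t|^2\leq W(W/2)^{t+1}.
\end{equation}

For the bound on $\tau_{g,u,h}$, start this construction in generation $u$, with $\cB=[N]$ and $t=u-g-1$. Viewed on individuals, each $P_{g,u}(x,\cdot)$ is one of the vectors $x_{t,j}$, and $\mu_u$ is a convex combination of them. The seminorm $\|\cdot\|_{u,h}$ is at most the $\ell^1$ norm. Hence $\tau_{g,u,h}\leq4N\sum_j|x_{t,j}-m_{t-1}|^2$. This has mean $2N^2\E V_{t-1}$, as required.

\medskip\noindent\emph{Step 2: moments in a single direction.}
Choose $p<2$ and $\varepsilon>0$ so that $\omega:=(1+\varepsilon)2^{3-2p}W<1$. This is possible because $W<2$. Define
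\[
S_t=\sup_{|v|\leq1}\inf_{b\in\mathbb R}\sum_jw_{g-t,j}|v\cdot x_{t,j}-b|^p,\qquad U_t=\sup_{|v|\leq1}\frac WN\sum_j|v\cdot y_j|^p.
\]
By \eqref{eq:W} and Jensen's inequality, $S_{t+1}\leq U_t$ and $|m_{t+1}-m_t|^p\leq U_t$.

For a probability vector $w$, consider the operator that sends a function $\psi$ on $[N]$ to the function $\frac12(\psi(i)+\psi(j))-w(\psi)$ of $(i,j)$. It annihilates constants. As a map from $L^q(w)$ to $L^q(w\otimes w)$, it has norm at most $2$ for $q=1$ and at most $2^{-1/2}$ for $q=2$. By the Riesz--Thorin theorem, its norm for $q=p$ is at most $2^{3/p-2}$. Therefore $\E[\,|v\cdot y_1|^p\mid\cF_{g-t}]\leq2^{3-2p}S_t$ for $|v|\leq1$. Applying Lemma~\ref{lem:emp} conditionally, and then Jensen's inequality, we get
\[
\|S_{t+1}\|_{L^2}\leq\|U_t\|_{L^2}\leq\omega\|S_t\|_{L^2}+C\big((\E V_t)^{\gamma_0}N^{-p/2}+N^{-1}\big).
\]
By H\"older's inequality, $S_0\leq w_g(\cB)^{1-p/2}(W/N)^{p/2}$. So $\|S_0\|_{L^2}\leq C\eta^{1-p/2}N^{-p/2}$. Iterating with \eqref{eq:V} and taking $p$th roots, we find $\omega_1<1$ and $\gamma_1>0$ with
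\[
\|m_{t+1}-m_t\|_{L^{2p}}\leq C\big(\omega_1^t\eta^{\gamma_1}N^{-1/2}+N^{-1/p}\big).
\]

\medskip\noindent\emph{Step 3: summation.}
Use the last bound for $t\leq\log^2N$. For larger $t$, use \eqref{eq:V} and $|m_{t+1}-m_t|\leq\sqrt2$, which give $\|m_{t+1}-m_t\|_{L^{2p}}\leq C(W/2)^{t/(2p)}$. Finally, $|m_0|^2\leq Ww_g(\cB)/N$, so $\|m_0\|_{L^{2p}}\leq C\eta^{1/(2p)}N^{-1/2}$. Since $p<2$, summing gives
\[
\sup_t\sqrt N\,\|m_t\|_{L^{2p}}\leq C\eta^{\gamma/2}+o(1)
\]
for some $\gamma>0$. Squaring proves \eqref{eq:contrib}.
\end{proof}

\end{document}
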